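# PRODUCT LIFTINGS ARE NEVER BOREL

Claude

*Autonomous unpublished manuscript*

We prove in ZFC that if $X$ and $Y$ are Polish spaces and $R$ is a Borel probability on $X\times Y$ whose marginals are not purely atomic, then no linear lifting for $R$ that respects coordinates is Borel. In particular, no Borel lifting $\pi$ of planar Lebesgue measure satisfies
$$\pi(A\times B)=\sigma(A)\times\rho(B),$$
even under the continuum hypothesis. This answers a question of Fremlin. More precisely, a linear lifting that respects coordinates always has a value without the Baire property on some compact set. A multiplicative one also has a value that is not universally measurable. Assuming the continuum hypothesis, we show that a family of coordinate $\sigma$-algebras on $[0,1]^n$ admits an adapted Borel lifting if and only if it is a chain. We apply this to modifications of stochastic processes.

**1. Preliminaries.** Let $Z$ be a Polish space and $S$ a Borel probability on $Z$, with completion $\widehat S$. By $\mathcal L^\infty(Z)$ we denote the space of bounded Borel functions on $Z$.

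A *linear lifting* for $S$ is a positive linear map $\pi$ from $\mathcal L^\infty(Z)$ to the bounded $\widehat S$-measurable functions such that $\pi(1)=1$, $\pi(f)=f$ a.e., and $\pi(f)=0$ everywhere whenever $f=0$ a.e. A *lifting* is a multiplicative linear lifting. In that case $\pi(E)$ is the set with indicator $\pi(\chi_E)$. Since every bounded $\widehat S$-measurable function agrees a.e. with a bounded Borel function, these are the notions of [4]. We call $\pi$ *Borel* if all its values $\pi(f)$ are Borel functions.

A function has the *restricted Baire property* if its restriction to each compact subspace has the Baire property in that subspace. It is *universally measurable* if it is measurable for the completion of every Borel probability. Borel functions have both properties. So do all functions measurable for the $\sigma$-algebra generated by the analytic sets. For standard facts about Baire category and Polish spaces, including the Kuratowski–Ulam theorem, we refer to [7]. CH denotes the continuum hypothesis, and $\mathbf N=\{0,1,\dots\}$.

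Throughout, $X$ and $Y$ are Polish spaces and $R$ is a Borel probability on $X\times Y$ with marginals $P$ and $Q$. We assume that neither marginal is purely atomic.

DEFINITION 1.1. A linear lifting $\pi$ for $R$ *respects coordinates* if $\pi(f\otimes1)$ depends only on the first coordinate and $\pi(1\otimes g)$ depends only on the second, for all $f\in\mathcal L^\infty(X)$ and $g\in\mathcal L^\infty(Y)$.

For a lifting, this says that there are liftings $\sigma$ for $P$ and $\rho$ for $Q$ such that

(PF) $$\pi(A\times B)=\sigma(A)\times\rho(B)\qquad\text{for all Borel sets }A\subseteq X,\ B\subseteq Y.$$

Liftings satisfying (PF) exist when $R=P\otimes Q$; see Talagrand [17] and [3], §346. Musiał, Strauss and Macheras [10] obtained (PF) together with lifting invariant sections. The same authors extended this work to measures that are not products in [14]. Products of vector liftings, which need not be positive, are studied in [1]. All these constructions work in the completed product.

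On the other hand, CH implies that every Borel probability on a Polish space has a Borel lifting (von Neumann and Stone [11]). It is natural to ask whether the two constructions can be combined:

*Can a Borel lifting for a product of two nonatomic measures respect coordinates?*

Fremlin raises this question in [3], §535 (see the problems in 535Z), in connection with liftings of large noncomplete spaces. A negative answer is consistent, since Borel liftings may fail to exist at all (Shelah [12]; for linear liftings, Burke and Shelah [2]). The closest earlier obstructions in ZFC require additional invariance. Translation invariant liftings are not Borel (Johnson [6], Talagrand [16]). Lifting invariance of the sections in one direction is in general incompatible with measurability of the sections in the other ([10]; see [14], Remark 3.7).

We show that the answer is negative in ZFC, with no invariance assumption. If a linear lifting respects coordinates, then one of its values fails the restricted Baire property (Theorem 3.5). If it is multiplicative, then also one of its values is not universally measurable (Theorem 4.3). Thus no single lifting satisfying (PF) produces sets measurable for all joint distributions. Sections 5 and 6 show that the hypotheses are needed.

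Both proofs have the same plan. On a suitable null Cantor set, the lifting at a point $(x,y)$ becomes a finitely additive distribution of two very long words, one approximating $x$ and the other $y$. We find a subcube such that, if $x$ and $y$ differ in one place, the two words leave it at the same moment, before any further disagreement. Reading the words up to that moment produces a function that cannot be regular.

Lemmas 3.2 and 4.1 are forms of classical facts, due in part to Talagrand [15] and Sierpiński [13]. We also use the standard proof that a free product of three groups of order two is not amenable.

**2. Coupled systems of charges.** Fix finite sets $\Sigma_n$, each with at least two elements, and put $\Omega=\prod_{n\in\mathbf N}\Sigma_n$. Let
$$D=\bigcup_{k\in\mathbf N}\prod_{n<k}\Sigma_n$$
be the countable set of finite words. If $s\in D$ and $n$ is at least the length of $s$, we put $s(n)=*$, where $*$ belongs to no $\Sigma_n$.

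A *charge* is a finitely additive probability defined on all subsets of a countable set. An event holds *almost surely* (a.s.) if it has charge one. We shall only intersect finitely many such events at a time. An $\mathbf N$-valued function $N$ is *large* for a charge if $\{N\le n\}$ has charge zero for every $n$. The letters $s$ and $t$ denote the first and second coordinates in $D\times D$.

DEFINITION 2.1. A *coupled system* consists of charges $\mu_x,\nu_y$ on $D$ and $\lambda_{x,y}$ on $D\times D$, for $x,y\in\Omega$, such that:

(C1) the marginals of $\lambda_{x,y}$ are $\mu_x$ and $\nu_y$;

(C2) $\mu_x\{s(n)=x(n)\}=\nu_y\{t(n)=y(n)\}=1$ for all $x,y$ and $n$.

Its *kernel functions* are the functions $(x,y)\mapsto\lambda_{x,y}(E)$, where $E\subseteq D\times D$.

LEMMA 2.2. *Let $\Theta_{u,v}$, for $(u,v)\in X\times Y$, be finitely additive probabilities on the Borel sets of $X\times Y$. Assume that:*

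(a) *the first marginal $\sigma_u$ of $\Theta_{u,v}$ does not depend on $v$, and the second marginal $\rho_v$ does not depend on $u$;*

(b) *every $\sigma_u$ vanishes on $P$-null Borel sets, and every $\rho_v$ vanishes on $Q$-null Borel sets;*

(c) *for $P$-almost every $u$, all open neighborhoods of $u$ have $\sigma_u$-measure one, and the same holds for $Q$ and $\rho_v$.*

*Then there are homeomorphic embeddings $h:\Omega\to X$, $h':\Omega\to Y$ and Borel maps $r:X\to D$, $r':Y\to D$ such that*
$$\lambda_{x,y}(E):=\Theta_{h(x),h'(y)}\big((r\times r')^{-1}(E)\big) \tag{1}$$
*defines a coupled system.*

PROOF. The points $u$ described in (c) include a Borel set of full measure. This set is uncountable, so it contains a Cantor set. That Cantor set contains uncountably many disjoint Cantor sets, one of which is $P$-null. Call it $K$, and let $h:\Omega\to K$ be a homeomorphism.

Fix a compatible metric $\delta$ on $X$ and a dense sequence $(z_j)$ in $\Omega$. For $u\notin K$, take the least $j$ with $\delta(u,h(z_j))<2\delta(u,K)$. Let $r(u)$ be the initial segment of $z_j$ of length $\lfloor1/\delta(u,K)\rfloor$. On $K$, let $r$ be the empty word. The map $r$ is Borel.

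If $u\notin K$ tends to $h(x)$, then the selected points $z_j$ tend to $x$ and the length of $r(u)$ tends to infinity. So for each $n$ there is an open neighborhood $U$ of $h(x)$ such that $r(u)(n)=x(n)$ for all $u\in U\setminus K$. By (b) and (c), $\sigma_{h(x)}(U\setminus K)=1$.

Construct $h'$ and $r'$ in the same way. Then (C2) holds, and (C1) follows from (a). □

If all functions $(u,v)\mapsto\Theta_{u,v}(E)$ have the restricted Baire property, then so do the kernel functions (1). The same is true of universal measurability and of being $\{0,1\}$-valued.

LEMMA 2.3. *If $\pi$ is a linear lifting for $R$ that respects coordinates, then $\Theta_{u,v}(E):=\pi(\chi_E)(u,v)$ satisfies* (a)–(c).

PROOF. Conditions (a) and (b) follow from the definitions. Fix a countable base of $X$. There is a $\sigma$-compact set $M$ with $R(M)=1$ on which $\pi(\chi_{U\times Y})=\chi_{U\times Y}$ for every basic set $U$. The projection of $M$ to $X$ has $P$-measure one. At each of its points $u$ we have $\sigma_u(U)=\chi_U(u)$ for all basic $U$. This and the symmetric argument give (c). □

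For the rest of this section a coupled system is fixed.

A *cube* is a set $C=\prod_nC_n\subseteq\Omega$ such that $C_n=\Sigma_n$ for $n$ in an infinite set $F(C)$, and $C_n$ is a singleton for all other $n$. The *exit time* from $C$ is
$$e_C(s):=\min\{n:s(n)\notin C_n\},\qquad s\in D.$$
It is finite, and $e_{C'}\le e_C$ whenever $C'\subseteq C$. By (C2), $e_C$ is large for $\mu_x$ and $\nu_x$ when $x\in C$.

Write $x^{i,a}$ for the point obtained from $x$ by replacing $x(i)$ with $a\in\Sigma_i$. An *$i$-edge* of $C$ is a pair $(x,x^{i,a})$ with $x\in C$ and $i\in F(C)$. We allow $a=x(i)$. Put
$$k_i(s,t):=\min\{n>i:s(n)\ne t(n)\text{ or }s(n)=*\}.$$
This function is finite, and by (C2) it is large for each charge $\lambda_{x,x^{i,a}}$.

We call a cube $C$ *synchronizing* if, for every $i\in F(C)$ and every $i$-edge $(x,y)$ of $C$,
$$i<e_C(s)=e_C(t)<k_i(s,t)\qquad\lambda_{x,y}\text{-a.s.} \tag{2}$$

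LEMMA 2.4. *A synchronizing cube exists if the following conditions hold:*

(A) *there is a cube $C^0$ such that $\lambda_{x,y}\{k_i\in F(C^0)\}=0$ for every $i\in F(C^0)$ and every $i$-edge $(x,y)$ of $C^0$;*

(B) *every cube $C$ contains a cube $C'$ such that $\mu_x\{e_{C'}<e_C\}=1$ for all $x\in C'$;*

(B′) *the same holds with $\nu_x$ in place of $\mu_x$.*

PROOF. Apply (B) to $C^0$, obtaining $C^1$. Then apply (B′) to $C^1$, obtaining $C$. Let $(x,y)$ be an $i$-edge of $C$ and write $k=k_i(s,t)$. All the assertions below hold $\lambda_{x,y}$-a.s.

By (A), $C^0_k$ is a singleton. By the definition of $k$, it cannot contain both $s(k)$ and $t(k)$. Hence
$$\min\{e_{C^0}(s),e_{C^0}(t)\}\le k.$$
Also,
$$e_C(s)\le e_{C^1}(s)<e_{C^0}(s),\qquad e_C(t)<e_{C^1}(t)\le e_{C^0}(t).$$
So $n:=\min\{e_C(s),e_C(t)\}$ is less than $k$. By largeness, $n>i$. Therefore $s(n)=t(n)$, and both words leave $C$ at $n$. □

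The next lemma will be used to verify (B). Given a cube $C$ and $y\in\Omega$, let $b_{C,y}(t)$ be the largest $n\in F(C)$ such that $t$ and $y$ agree at all coordinates $\le n$. If there is no such $n$, put $b_{C,y}(t)=\min F(C)$. This function is large for $\nu_y$.

LEMMA 2.5. *Let $C'\subseteq C$ be cubes, let $x,y\in\Omega$ and put $b=b_{C,y}$. Assume that $\lambda_{x,y}$-a.s.*
$$t(e_C(s))\ne y(e_C(s)) \tag{3}$$
*and*
$$s(b(t))\notin C'_{b(t)}. \tag{4}$$
*Then $\mu_x\{e_{C'}<e_C\}=1$.*

PROOF. Almost surely, $t$ and $y$ agree at all coordinates $\le b(t)$. So (3) gives $b(t)<e_C(s)$, while (4) gives $e_{C'}(s)\le b(t)$. The event $\{e_{C'}(s)<e_C(s)\}$ depends only on $s$, and (C1) applies. □

**3. Linear liftings.** In this section $\Sigma_n=\{0,1,\dots,n+3\}$. For $\alpha\in[0,1)$, define $p_\alpha\in\Omega$ by $p_\alpha(n)=\lfloor\alpha n\rfloor$. Two distinct points of this form agree at only finitely many coordinates. A family of infinite subsets of $\mathbf N$ is *almost disjoint* if its pairwise intersections are finite. Uncountable almost disjoint families exist.

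LEMMA 3.1. *Let $Z$ be a nonempty compact metric space. Let $m_z$, for $z\in Z$, be charges such that each function $z\mapsto m_z(E)$ has the Baire property. Let $(E_\alpha)$ be events with $m_z(E_\alpha\cap E_\beta)=0$ for all $z$ and all $\alpha\ne\beta$. Then, for all but countably many $\alpha$, the set $\{z:m_z(E_\alpha)=0\}$ is comeager.*

PROOF. Otherwise there are a nonempty basic open set $U$ and an integer $q\ge1$ such that, for uncountably many $\alpha$, the inequality $m_z(E_\alpha)>1/q$ holds on a comeager subset of $U$. Take $q$ of these indices and a point at which all $q$ inequalities hold. The union of the corresponding events has charge greater than one. □

LEMMA 3.2. *Let $G$ be a comeager subset of a cube $C$.*

(i) *For every infinite $B\subseteq F(C)$, the set $G$ contains a cube $C'$ with $F(C')\subseteq B$.*

(ii) *For every $p\in\Omega$, there are an uncountable almost disjoint family $(B_\beta)$ of subsets of $F(C)$ and cubes $C^\beta\subseteq G$ such that $C^\beta_n=\{p(n)\}$ for all $n\in F(C)\setminus B_\beta$.*

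PROOF. Let $G_0\supseteq G_1\supseteq\cdots$ be dense open subsets of $C$ whose intersection lies in $G$. We choose consecutive nonempty finite blocks $I_0,I_1,\dots$ partitioning $F(C)$, and a point $a\in C$, so that every $x\in C$ agreeing with $a$ on $I_j$ belongs to $G_j$. This can be done by induction: there are finitely many ways to fill the coordinates preceding $I_j$, and the word on $I_j$ can be prolonged to deal with each in turn. Consequently, every $x\in C$ agreeing with $a$ on infinitely many blocks belongs to $G$.

For (i), take an infinite subset of $B$ that misses infinitely many blocks. Leave its coordinates free and fix all others according to $a$.

For (ii), take an uncountable almost disjoint family $(J_\beta)$ and put $B_\beta=\bigcup_{j\in J_\beta}I_j$. Split $J_\beta$ into two infinite parts. Fix the blocks of the first part according to $a$, and leave those of the second part free. Fix the coordinates in $F(C)\setminus B_\beta$ according to $p$. □

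LEMMA 3.3. *If the kernel functions of a coupled system have the restricted Baire property, then the system has a synchronizing cube.*

PROOF. We check the conditions of Lemma 2.4.

(A) Take an uncountable almost disjoint family $(B_\alpha)$. Fix $i$ and $a\in\Sigma_i$. The graph of $x\mapsto x^{i,a}$ is compact and homeomorphic to $\Omega$. Hence the charges $\lambda_{x,x^{i,a}}$, indexed by $x\in\Omega$, satisfy the measurability assumption of Lemma 3.1. Since $k_i$ is large, the events $\{k_i\in B_\alpha\}$ have pairwise null intersections.

There are only countably many pairs $(i,a)$. So there are a single $\alpha$ and a comeager $G\subseteq\Omega$ such that
$$\lambda_{x,x^{i,a}}\{k_i\in B_\alpha\}=0\qquad\text{for all }x\in G\text{ and all }i,a.$$
Lemma 3.2(i) gives a cube $C^0\subseteq G$ with $F(C^0)\subseteq B_\alpha$, as required.

(B) Fix a cube $C$ and write $N=e_C(s)$.

CLAIM 1. *There are $y\in\Omega$ and a comeager $G_1\subseteq C$ such that* (3) *holds $\lambda_{x,y}$-a.s. for every $x\in G_1$.*

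PROOF. Consider the events
$$E_\alpha=\{t(N)=p_\alpha(N)\}.$$
On the intersection of two of them, $N$ is bounded. So these intersections are $\lambda_{x,y}$-null for all $(x,y)\in C\times\Omega$. By Lemma 3.1, we can fix $\alpha$ such that $\lambda_{x,y}(E_\alpha)=0$ on a comeager subset of $C\times\Omega$. By the Kuratowski–Ulam theorem, there is a comeager $H\subseteq\Omega$ such that, for each $y\in H$, this equality holds for comeager many $x\in C$.

Apply Lemma 3.2(ii) to $H$, the cube $\Omega$ and the point $p_\alpha$. We obtain an uncountable almost disjoint family $(B_\beta)$ and points $y_\beta\in H$ agreeing with $p_\alpha$ outside $B_\beta$. By Lemma 3.1, we can fix $\beta$ such that $\mu_x\{N\in B_\beta\}=0$ for comeager many $x\in C$.

Put $y=y_\beta$. For comeager many $x\in C$, we then have
$$t(N)\ne p_\alpha(N)=y(N)\qquad\lambda_{x,y}\text{-a.s.}\qquad\square$$

Keep this $y$ fixed and write $b=b_{C,y}(t)$.

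CLAIM 2. *There is a cube $C'\subseteq G_1$ such that* (4) *holds $\lambda_{x,y}$-a.s. for every $x\in C'$.*

PROOF. Since $b$ is large for $\nu_y$, the events
$$E'_\alpha=\{s(b)=p_\alpha(b)\}$$
have pairwise $\lambda_{x,y}$-null intersections for every $x$. By Lemma 3.1, there are $\alpha$ and a set $G_2\subseteq G_1$, comeager in $C$, such that $\lambda_{x,y}(E'_\alpha)=0$ for all $x\in G_2$.

Apply Lemma 3.2(ii) to $G_2$ and $p_\alpha$, obtaining sets $B_\beta$ and cubes $C^\beta\subseteq G_2$. By Lemma 3.1 for a one-point space, $\nu_y\{b\in B_\beta\}=0$ for some $\beta$. Put $C'=C^\beta$.

Let $x\in C'$. Then $\lambda_{x,y}$-a.s. we have $b\in F(C)\setminus B_\beta$, and therefore
$$C'_b=\{p_\alpha(b)\},\qquad s(b)\ne p_\alpha(b).\qquad\square$$

The two claims and Lemma 2.5 prove (B). Interchanging the two coordinates gives (B′). □

PROPOSITION 3.4. *Every coupled system on $\prod_n\{0,\dots,n+3\}$ has a kernel function without the restricted Baire property.*

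PROOF. Suppose not, and let $C$ be a synchronizing cube.

Let $\Gamma$ be the free product of three groups of order two, with generators $\gamma_1,\gamma_2,\gamma_3$. Put $\gamma_a=1$ for every other integer $a$. For $a=1,2,3$, let $W_a$ be the set of elements whose reduced word begins with $\gamma_a$. These three sets are disjoint, and
$$\text{for every }\gamma\in\Gamma,\text{ exactly one of }\gamma,\ \gamma_a\gamma\text{ belongs to }W_a. \tag{5}$$

For $s\in D$, define
$$w(s):=\prod_{n\in F(C),\ n<e_C(s)}\gamma_{s(n)},$$
with the factors in increasing order of $n$. For $x\in C$ and $a=1,2,3$, put
$$f_a(x)=\mu_x\{w\in W_a\},\qquad g_a(x)=\nu_x\{w\in W_a\}.$$
Then $\sum_af_a\le1$ and $\sum_ag_a\le1$.

The functions $g_a$ have the Baire property on $C$, so their restrictions to some comeager $G\subseteq C$ are continuous. Hence there is a nonempty basic open set
$$U=\{x\in C:x(n)=\tau(n)\text{ for }n<i\}$$
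such that each $g_a$ has oscillation less than $1/3$ on $U\cap G$. Every element of $\Gamma$ is a product of generators. So, after prolonging $\tau$, we may assume that $i\in F(C)$ and
$$\prod_{n\in F(C),\ n<i}\gamma_{\tau(n)}=1. \tag{6}$$
By the Baire category theorem, choose $x\in U\cap G$ with $x(i)=0$ such that $y_a:=x^{i,a}$ belongs to $G$ for $a=1,2,3$.

The pair $(x,y_a)$ is an $i$-edge of $C$. By (C2) and (2), the following hold $\lambda_{x,y_a}$-a.s. Both words begin with $\tau$. Their next letters are $0$ and $a$, respectively. After that they agree up to their common exit time. Together with (6), this gives $w(t)=\gamma_aw(s)$ a.s. By (5) and (C1),
$$f_a(x)+g_a(y_a)=1.$$
Summing over $a=1,2,3$, we obtain
$$3=\sum_af_a(x)+\sum_ag_a(y_a)<1+\sum_ag_a(x)+1\le3,$$
a contradiction. □

THEOREM 3.5. *Let $\pi$ be a linear lifting for $R$ that respects coordinates. Then there is a Borel set $E\subseteq X\times Y$ such that $\pi(\chi_E)$ does not have the restricted Baire property. In particular, $\pi$ is not Borel, and its values are not all measurable for the $\sigma$-algebra generated by the analytic sets.*

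PROOF. Otherwise Lemmas 2.3 and 2.2 give a coupled system that contradicts Proposition 3.4. □

**4. Multiplicative liftings.** In this section $\Sigma_n=\{0,1\}$. Every cube $C$ carries the product probability under which its free coordinates are independent and uniform. Measure on $C$ always refers to the completion of this probability. We write $x^i$ for the point obtained by changing the $i$th coordinate of $x$.

LEMMA 4.1. *Let $A$ be a measurable set of positive measure in a cube $C$.*

(i) *For every infinite $B\subseteq F(C)$, the set $A$ contains a cube $C'$ with $F(C')\subseteq B$.*

(ii) *If $\mathcal U$ is a nonprincipal ultrafilter on $F(C)$ and $c\in\{0,1\}$, then $A$ contains a cube $C'$ such that $\{n\in F(C):C'_n=\{c\}\}\in\mathcal U$.*

PROOF. We may assume that $A$ is compact.

(i) For a measurable $M\subseteq C$, put $M^i=\{x^i:x\in M\}$. Approximation by clopen sets shows that the measure of $M\triangle M^i$ tends to zero as $i\to\infty$ in $F(C)$. Starting with $A_0=A$, we can therefore choose increasing $i_j\in B$ so that each $A_{j+1}:=A_j\cap A_j^{i_j}$ has positive measure. The compact set $\bigcap_jA_j$ is nonempty and invariant under changing any coordinate $i_j$. It thus contains a cube whose free coordinates are the $i_j$.

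(ii) Split $F(C)$ into infinite sets $B_0\in\mathcal U$ and $B_1$. By Fubini's theorem, the set $M$ of those $a\in\{0,1\}^{B_0}$ for which the section $A_a\subseteq\{0,1\}^{B_1}$ has positive measure is itself of positive measure.

Some $a\in M$ has $\mathcal U$-limit $c$. Otherwise the saturation of $M$ under finite changes would consist of points with limit $1-c$. By the zero–one law it would have measure one. Its image under complementation would be a disjoint set of measure one, which is impossible.

Fix the coordinates in $B_0$ according to such an $a$, and apply (i) to $A_a$. □

PROPOSITION 4.2. *If all the charges of a coupled system on $\{0,1\}^{\mathbf N}$ are $\{0,1\}$-valued, then one of its kernel functions is not universally measurable.*

PROOF. Suppose that all kernel functions are universally measurable. We first check the conditions of Lemma 2.4.

(A) Let $(B_\alpha)$ be an uncountable almost disjoint family. For fixed $i$ and $a$, the sets
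$$\big\{x\in\Omega:\lambda_{x,x^{i,a}}\{k_i\in B_\alpha\}=1\big\}$$
are measurable and pairwise disjoint. All but countably many of them are null. Choose $\alpha$ for which they are null for every $i$ and $a$. Apply Lemma 4.1(i) to the complement of their union, with $B=B_\alpha$.

(B) Fix a cube $C$ and write $N=e_C(s)$.

CLAIM. *For some $y\in\Omega$, the measurable set*
$$A(y):=\big\{x\in C:\lambda_{x,y}\{t(N)\ne y(N)\}=1\big\}$$
*has positive measure.*

PROOF. Suppose that all these sets are null, and put $\phi(x,y)=\lambda_{x,y}\{t(N)=1\}$. Since the charges are two-valued, for every $y$ we have
$$\phi(x,y)=\mu_x\{y(N)=1\}\qquad\text{for almost every }x\in C.$$
As $N$ is large, the right side is unaffected by finite changes of $y$. It changes its value when $y$ is replaced by its complement $\bar y$.

The function $\phi$ is measurable on $C\times\Omega$. By Fubini's theorem, for almost every $x$ the equalities
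$$\phi(x,y^i)=\phi(x,y)\quad(i\in\mathbf N),\qquad\phi(x,\bar y)=1-\phi(x,y)$$
hold for almost every $y$. By the zero–one law, the first equalities make $\phi(x,\cdot)$ almost everywhere constant, with value $0$ or $1$. This contradicts the last equality. □

Fix such a $y$ and write $b=b_{C,y}(t)$. The family
$$\mathcal U=\big\{B\subseteq F(C):\nu_y\{b\in B\}=1\big\}$$
is a nonprincipal ultrafilter. The measurable function $x\mapsto\lambda_{x,y}\{s(b)=1\}$ is constant on a set $A\subseteq A(y)$ of positive measure. Denote its value there by $1-c$. Then $s(b)\ne c$ holds $\lambda_{x,y}$-a.s. for every $x\in A$.

Take $C'\subseteq A$ as in Lemma 4.1(ii). Since $C'_b=\{c\}$ holds $\nu_y$-a.s., both (3) and (4) hold $\lambda_{x,y}$-a.s. for every $x\in C'$. Lemma 2.5 gives (B), and (B′) follows by symmetry.

Now let $C$ be a synchronizing cube and define
$$w(s):=\sum_{n\in F(C),\ n<e_C(s)}s(n)\pmod 2.$$
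For $x\in C$, let $f(x)$ and $g(x)$ be the almost sure values of $w$ under $\mu_x$ and $\nu_x$, respectively. Apply (2) to the $i$-edges $(x,x)$ and $(x,x^i)$. This gives
$$g(x)=f(x)\ne g(x^i)\qquad\text{for all }x\in C,\ i\in F(C).$$
But $g$ is measurable, so by Lemma 4.1(i) it is constant on a subcube of $C$. This is a contradiction. □

THEOREM 4.3. *Let $\pi$ be a lifting for $R$ satisfying* (PF). *Then there are a Borel set $E\subseteq X\times Y$ and a Borel probability $R'$ on $X\times Y$ such that $\pi(E)$ is not $\widehat{R'}$-measurable.*

PROOF. The finitely additive probabilities in Lemma 2.3 are two-valued. Apply Lemma 2.2 and Proposition 4.2. □

**5. Examples.** Let $X=Y=\{0,1\}^{\mathbf N}$ carry the usual measure, and let $R=P\otimes Q$. For $f\in\mathcal L^\infty(X\times Y)$, let $f_{n,m}$ be its average over the cylinders determined by the first $n$ coordinates of $X$ and the first $m$ coordinates of $Y$. Define $g_n$ similarly for $g\in\mathcal L^\infty(X)$.

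EXAMPLE 5.1. *Theorem 3.5 fails for lower densities.* Put
$$\psi(E)=\Big\{\lim_{n,m\to\infty}(\chi_E)_{n,m}=1\Big\},\qquad d(A)=\Big\{\lim_{n\to\infty}(\chi_A)_n=1\Big\}.$$
By the strong density theorem (see [5]), $\psi$ is a lower density. Its values are Borel, and $\psi(A\times B)=d(A)\times d(B)$.

EXAMPLE 5.2. *Under CH, Theorem 4.3 fails for linear liftings.* By Mokobodzki's theorem (see [8]), CH provides a positive linear functional $L$ on $\ell^\infty$ that extends the ordinary limit and is universally measurable on $[-1,1]^{\mathbf N}$. Set
$$\pi(f)=L_nL_mf_{n,m},\qquad\sigma(g)=L_ng_n,$$
where $L$ acts pointwise in the indicated index. Martingale convergence, first in $m$ and then in $n$, shows that $\pi$ is a linear lifting. Its values are universally measurable, because compositions of universally measurable maps are. Moreover, $\pi(g\otimes g')=\sigma(g)\otimes\sigma(g')$.

EXAMPLE 5.3. *Under CH, positivity cannot be replaced by boundedness in Theorem 3.5.* Take Borel liftings $\theta$ for $R$ and $\sigma$ for $P=Q$. Let $E_1f$ and $E_2f$ be the functions of the first and second variable obtained by integrating out the other one. Put
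$$Tf=\theta(f-E_1f\otimes1-1\otimes E_2f)+\sigma(E_1f)\otimes1+1\otimes\sigma(E_2f).$$
The operator $T$ is bounded and linear, has Borel values and respects coordinates. It has all the defining properties of a linear lifting except positivity.

We do not know whether ZFC alone provides a linear lifting as in Example 5.2.

**6. An application to stochastic processes.** Let $Z=[0,1]^n$ carry Lebesgue measure, and let $\mathcal J$ be a family of subsets of $\{1,\dots,n\}$. A linear lifting $\pi$ is *$\mathcal J$-adapted* if, for every $J\in\mathcal J$, the function $\pi(f)$ depends only on the coordinates in $J$ whenever $f$ does. Part (ii) below uses the classical extension method of [11] and [9].

THEOREM 6.1. (i) *If $\mathcal J$ is not a chain, then no $\mathcal J$-adapted linear lifting is Borel, and no $\mathcal J$-adapted lifting has all its values universally measurable.*

(ii) *If $\mathcal J$ is a chain and CH holds, then there is a $\mathcal J$-adapted Borel lifting.*

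PROOF. (i) Take incomparable $J,J'\in\mathcal J$, and choose $i\in J\setminus J'$ and $j\in J'\setminus J$. Write the points of $Z$ as $(u,v,z)$, where $u$ and $v$ are the $i$th and $j$th coordinates. Given an adapted linear lifting $\pi$, put
$$\Theta^z_{u,v}(E)=\pi\big(\chi_{E\times[0,1]^{n-2}}\big)(u,v,z).$$
Conditions (a) and (b) of Lemma 2.2 hold for every $z$. Fubini's theorem, applied to a countable base of $[0,1]$, shows that (c) holds for almost every $z$. Fix one such $z$, and apply Lemma 2.2 with Proposition 3.4 or Proposition 4.2.(ii) We may assume that $\mathcal J$ contains $\varnothing$ and $\{1,\dots,n\}$. Let $\mathfrak M_J$ be the measure algebra of the sets determined by the coordinates in $J$. For consecutive members $J\subset J'$ of $\mathcal J$, it suffices to extend a lifting $\theta$ of $\mathfrak M_J$, whose values are Borel sets determined by $J$, to such a lifting of $\mathfrak M_{J'}$.

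Enumerate $\mathfrak M_{J'}$ as $\{a_\xi:\xi<\omega_1\}$. Let $\mathfrak C_\xi$ be the countable algebra generated by $\{a_\eta:\eta<\xi\}$, and let $\mathfrak D_\xi$ be the algebra generated by $\mathfrak C_\xi\cup\mathfrak M_J$. Suppose that $\theta$ is defined on $\mathfrak D_\xi$.

For each $c\in\mathfrak C_\xi$, there is a largest $b_c\in\mathfrak M_J$ with $c\wedge b_c\le a_\xi$. Every element of $\mathfrak D_\xi$ is a finite join of elements $c\wedge b$, with $c\in\mathfrak C_\xi$ and $b\in\mathfrak M_J$. Hence
$$H:=\bigcup\{\theta(d):d\in\mathfrak D_\xi,\ d\le a_\xi\}=\bigcup_{c\in\mathfrak C_\xi}\theta(c\wedge b_c)$$
is a Borel set whose class is at most $a_\xi$. Define $H'$ in the same way for the complement of $a_\xi$. Then $H\cap H'=\varnothing$.

Take a Borel representative $A$ of $a_\xi$ determined by $J'$, and put $\theta(a_\xi)=(A\cup H)\setminus H'$. This set represents $a_\xi$, contains $H$ and misses $H'$. So $\theta$ extends to a Boolean homomorphism on $\mathfrak D_{\xi+1}$ with the required properties. Take unions at limit stages. □

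Let $\{\xi_t\}_{t\in T}$ be a process of bounded Borel random variables on $Z$. A modification $\{\zeta_t\}_{t\in T}$ is *regular* if, for all $t_1,\dots,t_k$, the vector $(\zeta_{t_1},\dots,\zeta_{t_k})$ takes all its values in the support of its distribution. It is *$\mathcal J$-adapted* if, for every $J\in\mathcal J$, the variable $\zeta_t$ depends only on the coordinates in $J$ whenever $\xi_t$ does.

THEOREM 6.2. *If $\mathcal J$ is a chain and CH holds, then every such process has a regular $\mathcal J$-adapted modification consisting of Borel random variables.*

*If $\mathcal J$ is not a chain, then, in ZFC, there is a $\{0,1\}$-valued process with no regular $\mathcal J$-adapted modification consisting of universally measurable random variables.*

PROOF. In the first case take $\pi$ from Theorem 6.1(ii) and set $\zeta_t=\pi(\xi_t)$. Let $\varphi$ be the distance from the support of the distribution of $(\xi_{t_1},\dots,\xi_{t_k})$. By polynomial approximation, a lifting commutes with continuous functions. Thus
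$$\varphi(\zeta_{t_1},\dots,\zeta_{t_k})=\pi\big(\varphi(\xi_{t_1},\dots,\xi_{t_k})\big)=0,$$
and the modification is regular.

In the second case let $T$ be the family of Borel subsets of $Z$, and put $\xi_E=\chi_E$. A regular modification is $\{0,1\}$-valued and vanishes identically for null $E$. It also satisfies $\zeta_{E\cap E'}=\zeta_E\zeta_{E'}$ and $\zeta_{E^c}=1-\zeta_E$ everywhere. It therefore defines a lifting, which extends from sets to functions by uniform approximation. If the modification were adapted and universally measurable, this lifting would contradict Theorem 6.1(i). □
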